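# Approximating the Maximum Overlap of Polygons under Rigid Motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a convex polygon and let $Q$ be a polygon made of $k$ convex parts, with $n$ vertices in total. We show how to rotate and translate $Q$ so that its area of overlap with $P$ is at least $1-\varepsilon$ times the maximum, in $(k/\varepsilon)^{O(1)}\, n\log^3 n$ time. If both polygons have $k$ parts, the running time is $(k/\varepsilon)^{O(1)}\, n^2\log^2 n$.

The same technique computes exactly the largest similar copy of a convex $k$-gon inside a convex $n$-gon, in $k^{O(1)}\, n\log^{O(1)} n$ time. Such a bound was previously known only for triangles.

## 1. Introduction

A basic way to compare two planar shapes is to move one over the other until their common area is as large as possible. Usually neither the position nor the orientation of a shape is meaningful, so one would like to optimize over all rigid motions. Most of the fast algorithms, however, handle only translations.

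**Overlap under translation.** Mount et al. [MSW96] solved the problem for simple polygons in roughly $n^4$ time, and Abrahamsen et al. [ABB+26] gave a faster algorithm for orthogonal polygons. For convex polygons, the $O(n\log n)$ bound of de Berg et al. [BCD+98] was improved to linear expected time by Chan and Hair [CH25]. Between these extremes, Har-Peled and Roy [HR17] gave a linear time $(1-\varepsilon)$-approximation for polygons with a constant number of convex parts.

**Rigid motions in the convex case.** For two convex polygons, Ahn et al. [ACP+07] compute a $(1-\varepsilon)$-approximation in $O(\varepsilon^{-1}\log n+\varepsilon^{-2}\log(1/\varepsilon))$ time. See [ACKY14] for convex polytopes in three dimensions.

**Rigid motions of general polygons.** Cheng and Lam [CL13], improving on Cheong et al. [CEH07], gave an algorithm with running time $\tilde O(n^3/\varepsilon^4)$. Its error is additive, namely $\varepsilon$ times the area of the smaller polygon, and this can be much larger than the optimum. Vigneron [Vig14] achieves relative error, but his running time is a polynomial of high degree in $n$.

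**Polygon containment.** Chazelle [Cha83] showed how to decide in $O(kn^2)$ time whether a convex $k$-gon fits in a convex $n$-gon under a rigid motion. Agarwal et al. [AAS98] find the largest similar copy in $O(kn^2\log n)$ time. Chan and Hair [CH24] broke the quadratic barrier. Their running time is $O(n\log^{O(1)}n)$ for triangles, and $k^{O(1/\delta)}n^{1+\delta}$ for general $k$ and any $\delta>0$. The latter optimizes to $n\,2^{O(\sqrt{\log k\log n})}$. Recently, Choi and Choi [CC26] described the structure of the extremal placements of a triangle.

## Our results

To our knowledge, no near linear time relative approximation under rigid motions was known once either polygon is non-convex. We give one for matching a convex polygon with a polygon that has $k$ convex parts (Theorem 5.4). It is deterministic, needs no fatness or general position assumption, and takes $(k/\varepsilon)^{O(1)}n\log^3n$ time.

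If $Q$ consists of $k$ tiny pieces, then approximating the overlap amounts to placing $k$ points inside $P$. The algorithm therefore has to solve the containment problem as well, and it does so faster than was known. We obtain the largest similar copy in $k^{O(1)}n\log^{O(1)}n$ time (Theorem 5.5), improving the bound of Chan and Hair for every fixed $k\ge4$.

When neither polygon is convex, our running time is near quadratic. We do not know whether near linear time is possible in that case.

**Approach.** The starting point is the idea of Har-Peled and Roy [HR17]. One approximates the overlap of each pair of convex parts *everywhere*, with an error proportional to the maximum overlap of that pair, and then adds up these approximations. A part that is smaller than its partner is replaced by a grid of points, while incomparable parts are both simplified. We carry this out for all orientations simultaneously. The overlap then becomes a monotone function of a few tests of the form "is this moving point inside that convex polygon?".

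The main new ingredient handles the tests that involve $P$ itself. As a chord of fixed length turns inside $P$, its motion splits into $O(n\log n)$ phases, in each of which one endpoint stays on a single edge. Using this, we cut the space of motions into a near linear number of simple cells. Inside a cell the tests are linearly ordered by implication, so they can be examined one at a time.

Divide and conquer on edge directions, and lower envelopes for the final search, were both used for containment by Chan and Hair [CH24]. For triangles, phases in which two corners stay on fixed edges appear in [CH24, CC26].

**Why sampling and overlaying do not suffice.** One cannot run a translation algorithm on a fixed sample of angles. If $Q$ has tiny parts that are far apart, the good angles may form an arbitrarily short interval. One cannot simplify $P$ either, since a tiny part may fit in the portion that was removed [HR17]. Finally, the algorithm of [HR17] overlays all of its regions. With rotation this is too expensive, as the space of placements of a triangle can already have quadratic complexity [Cha83, AAS98].

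**Paper organization.** Section 2 fixes the notation. Section 3 develops the geometric tools, including the lemma on turning chords. Section 4 reduces the overlap function to tests, and Section 5 maximizes the resulting function. Three proofs are deferred to the appendices.

## 2. Preliminaries

A *motion* $g=(\theta,t)$ is the map $x\mapsto R_\theta x+t$, where $R_\theta$ is the rotation by $\theta$. To allow reflections, run the algorithm twice.

**Problem 2.1.** We are given polygons $P$ and $Q$, each as a union of at most $k$ convex polygons with disjoint interiors, with $n$ vertices in total. Let
$$\mu(g)=\operatorname{area}(P\cap gQ),\qquad \mu_{\max}(P,Q)=\max_g\mu(g).$$
Given $\varepsilon\in(0,1)$, compute a motion $g$ with $\mu(g)\ge(1-\varepsilon)\mu_{\max}(P,Q)$.

A simple polygon with $r$ reflex vertices can be split into at most $r+1$ convex parts in $O(rn)$ time, by cutting along the bisector of each reflex angle.

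**Convex polygons.** Convex polygons are closed, have non-empty interior, and are stored as arrays of vertices. We write $w(X)$ and $D(X)$ for the width and diameter of $X$. Both can be computed in linear time. The outer unit normal of an edge $e$ is $\nu(e)$. We identify an angle $\theta$ with the unit vector $u(\theta)=(\cos\theta,\sin\theta)$.

Testing a point against a convex $n$-gon, or intersecting it with a line, takes $O(\log n)$ time. A nested binary search finds, in $O(\log^2n)$ time, the lexicographically smallest common point of two convex polygons, or the chords of a convex polygon that are translates of a given segment.

**Model of computation.** We use the real RAM, in which roots of polynomials of constant degree can be computed and compared in constant time. Angles are represented by $\tan(\theta/2)$, and $\theta=\pi$ is treated separately.

A set is *simple* if it is semialgebraic and is defined by a constant number of polynomials of constant degree. The image of a simple set under a rational map of constant degree is simple. It can be computed in constant time, as can a preimage of any of its points. We also use two standard facts.

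**Lemma 2.2** ([Col75, BPR06]). *Given $m$ simple sets in $\mathbb R^3$, one can partition $\mathbb R^3$, in $m^{O(1)}$ time, into $m^{O(1)}$ simple cells, such that each cell is contained in or disjoint from each of the sets.*

**Lemma 2.3** ([SA95]). *The lower envelope of $M$ partial functions of one variable with simple graphs has $O(M\log M)$ pieces. It can be computed by divide and conquer in $O(M\log^2M)$ time.*

## 3. Building blocks

### 3.1. The shape of the overlap

Under translations, every intersection of two convex polygons fits in a constant multiple of the largest one [HR17]. The following is the counterpart for rigid motions. Estimates of this kind go back to [ACP+07].

**Lemma 3.1.** *Let $X$ and $Y$ be convex polygons, $w=\min(w(X),w(Y))$, and $D=\min(D(X),D(Y))$.*

1. *We have $wD/8\le\mu_{\max}(X,Y)\le wD$.*
2. *If $D(Y)\ge2D(X)$ and $w(Y)\ge4w(X)$, then a motion placing $X$ inside $Y$ can be found in linear time.*

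*Proof.* A convex set $Z$ lies in a $D(Z)\times w(Z)$ rectangle, aligned with its narrowest strip.

It also contains a $D(Z)/2\times w(Z)/4$ rectangle. Indeed, let $pq$ be a diameter. Some point $z\in Z$ is at distance at least $w(Z)/2$ from the line through $pq$, and its projection falls on the segment $pq$. The triangle $pqz$ contains a rectangle with half its base and half its height.

Thus both $X$ and $Y$ contain a $D/2\times w/4$ rectangle, while every intersection $X\cap gY$ fits in a $D\times w$ rectangle. This proves (1). For (2), place the outer rectangle of $X$ inside the inner rectangle of $Y$. ∎

### 3.2. Turning a chord inside a convex polygon

Fix a convex $n$-gon $P$ and a length $\rho>0$. A *$\theta$-chord* is a pair of points $a,b\in\partial P$ with $b-a=\rho u(\theta)$. We call $a$ its *tail* and $b$ its *head*.

**Lemma 3.2.** *Let $a$ be a vertex of $P$, and let $I$ be an open arc of directions of length at most $\pi$. Consider the angles $\theta\in I$ for which the ray from $a$ in direction $\theta$ enters the interior of $P$, and leaves $P$ at distance $\rho$ from $a$, at a point of an edge $e$ with $\nu(e)\notin I$. There are at most two such angles, and they can be found in $O(\log n)$ time.*

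*Proof.* View $I$ as a real interval. The directions in $I$ whose ray enters the interior form a subinterval $I'$. For $\theta\in I'$, let $r(\theta)$ be the distance from $a$ to the exit point. Represent the normal of the exit edge by the angle $\alpha$ with $|\alpha-\theta|<\pi/2$. By convexity, $\alpha$ does not decrease as $\theta$ grows.

The function $r$ is continuous, and along a single edge it equals $h/\cos(\theta-\alpha)$ for some $h>0$. The edges with $\alpha\le\inf I$ account for an initial part of $I'$. There $\theta>\alpha$, so $r$ is strictly increasing. The edges with $\alpha\ge\sup I$ account for a final part of $I'$, where $r$ is strictly decreasing. Hence $r(\theta)=\rho$ has at most one solution in each part. The parts and the solutions are found by binary search. ∎

The difference polygon $P-P$ has at most $2n$ edges. The vector $\rho u(\theta)$ lies in its interior exactly when $P$ contains a segment of direction $\theta$ longer than $\rho$.

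Suppose that this is the case, and that no edge of $P$ is parallel to $u(\theta)$. The lengths of the sections of $P$ in direction $\theta$ then form a concave function that vanishes at both ends. So there are exactly two $\theta$-chords, a *left* one and a *right* one, and they depend continuously on $\theta$.

**Lemma 3.3 (anchors).** *In $O(n\log^3n)$ time one can compute $O(n\log n)$ angles, called cuts, such that every open arc $J$ between consecutive cuts is of one of the following types.*

1. *There is a unit vector $\nu$ such that $\langle\rho u(\theta),\nu\rangle$ exceeds the extent of $P$ in direction $\nu$, for all $\theta\in J$.*
2. *For all $\theta\in J$, the vector $\rho u(\theta)$ is interior to $P-P$ and is not parallel to an edge of $P$. Moreover, the left and the right chord each have an **anchor**. This is a fixed edge and a fixed choice of tail or head, such that the chosen endpoint lies in the relative interior of that edge for all $\theta\in J$.*

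*The vector $\nu$, or the two anchors, are computed for every arc.*

*Proof.* **The cuts.** Let $\mathcal N$ be the set of all directions $\pm\nu(e)$. We first cut at the following $O(n)$ angles:

- the directions in $\mathcal N$, and the directions parallel to edges of $P$;
- the directions of the vertices of $P-P$;
- the angles at which $\rho u(\theta)$ lies on the boundary of $P-P$.

Next, we build a binary tree of arcs. The root is the whole circle. Its children are the two open half circles bounded by some antipodal pair in $\mathcal N$. Every other node that contains a direction of $\mathcal N$ is split at the median such direction into two open arcs. The tree has depth $O(\log n)$, and its leaves contain no direction of $\mathcal N$.

For every non-root node $I$, with parent $I^+$, we add two groups of cuts.

- For each edge $e$ with $-\nu(e)\in I^+$, and each endpoint $a$ of $e$, add the angles given by Lemma 3.2 for $P$, $a$ and $I$.
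- For each edge $e$ with $\nu(e)\in I^+$, and each endpoint $b$ of $e$, add the angles given by Lemma 3.2 for $-P$, $-b$ and $I$.

Each direction lies in $O(\log n)$ nodes, so there are $O(n\log n)$ cuts.

**Arcs of the first type.** Fix an arc $J$. The vector $\rho u(\theta)$ is either outside $P-P$ throughout $J$, or interior to it throughout $J$. In the former case, the ray in direction $\theta$ crosses the same edge of $P-P$ for all $\theta\in J$. The normal of this edge is the required vector $\nu$.

**Arcs of the second type.** The arc $J$ lies in a leaf. Let $I_0\supset I_1\supset\dots\supset I_h$ be the path from the root to that leaf. The *rank* of a direction in $\mathcal N$ is the largest $j$ such that $I_j$ contains it. Ranks are smaller than $h$.

Follow one of the two chords. Give an edge $e$ containing its head the rank of $\nu(e)$, and give an edge $e$ containing its tail the rank of $-\nu(e)$. We claim the following for every $\theta\in J$.

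> (∗) If one endpoint of the chord is a vertex, then both edges at this vertex have smaller rank than every edge containing the other endpoint.

Suppose that the tail $a$ is an endpoint of $e$, and that the head lies on an edge $e'$ of rank $j$. If the rank of $e$ were at least $j$, we would have
$$-\nu(e)\in I_j,\qquad \nu(e')\notin I_{j+1},\qquad \theta\in I_{j+1}.$$
The chord passes through the interior of $P$, since it is not parallel to an edge. So $\theta$ would be one of the cuts created for the node $I_{j+1}$ and the vertex $a$, a contradiction. If the head is a vertex, the same argument applies with the second group of cuts. This proves (∗).

By (∗), the two endpoints are never both vertices. For each $\theta\in J$, select an endpoint together with its edge, as follows. If one endpoint is a vertex, select the other. Otherwise, select the endpoint whose edge has larger rank, preferring the head in a tie.

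This selection is locally constant. That is clear at an angle where neither endpoint is a vertex. Now consider an angle where one endpoint is a vertex. At nearby angles, this endpoint stays on the two edges incident to the vertex, and the other endpoint stays in the relative interior of its edge. By (∗), the latter is still selected.

Since $J$ is connected, the selection is constant on $J$, and it is the desired anchor. It is found in $O(\log^2n)$ time by inspecting a single angle of $J$. ∎

The endpoint that is not anchored may sweep over many edges during a single arc. The algorithm never follows it.

### 3.3. Comparing two translates

**Lemma 3.4.** *For every arc $J$ of Lemma 3.3, one can compute in constant time a simple set $U\subseteq J\times\mathbb R^2$ with the following property. For all $\theta\in J$ and $x\in\mathbb R^2$, writing $v=\rho u(\theta)$:*

- *if $(\theta,x)\in U$, then $x\in P$ implies $x+v\in P$;*
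- *if $(\theta,x)\notin U$, then $x+v\in P$ implies $x\in P$.*

*Proof.* For an arc of the first type, let $U$ be the set where $\langle x,\nu\rangle<\min_{p\in P}\langle p,\nu\rangle$. Inside $U$ we have $x\notin P$, and outside it we have $x+v\notin P$.

Consider an arc of the second type, and fix $\theta\in J$. Use coordinates $(\xi,\eta)$ in which $v=(0,\rho)$. Over their common $\xi$-range, write
$$P=\{A\le\eta\le B+\rho\},\qquad P-v=\{A-\rho\le\eta\le B\},$$
where $A(\xi)$ is convex and $B(\xi)$ is concave. The function $B-A$ vanishes at the positions $\xi_1<\xi_2$ of the two chords, and is positive between them. The two differences of $P$ and $P-v$ satisfy
$$P\setminus(P-v)\subseteq\{\eta\ge A,\ \eta>B\},\qquad (P-v)\setminus P\subseteq\{\eta<A,\ \eta\le B\}.$$
Call these differences the *upper* and the *lower crescent*, respectively. We need a rule that accepts the lower crescent and rejects the upper one.

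Let $e$ be the anchor edge of the left chord.

*Suppose the tail is anchored.* Let $f=e$, which lies on the graph of $A$, and let $\ell(\xi)$ be the line through $f$. Accept when $\eta<\ell(\xi)$. Since $\ell\le A$, the upper crescent is rejected.

Over $f$ we have $\ell=A$, so the lower crescent is accepted there. The concave function $B-\ell$ agrees with $B-A$ near $\xi_1$. It is zero at $\xi_1$ and positive just to the right, so it is negative for all $\xi<\xi_1$. Thus the lower crescent is also accepted for $\xi<\xi_1$.

*Suppose the head is anchored.* Let $f=e-v$, which lies on the graph of $B$, and let $\ell$ be the line through $f$. Accept when $\eta\le\ell(\xi)$. Since $\ell\ge B$, the lower crescent is accepted.

Over $f$ we have $\ell=B$, so the upper crescent is rejected there. The concave function $\ell-A$ agrees with $B-A$ near $\xi_1$, so it is negative for $\xi<\xi_1$. Thus the upper crescent is also rejected for $\xi<\xi_1$.

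In both cases the rule is correct for all $\xi\le\xi(r_1)$, where $r_1$ is the right endpoint of $f$. Symmetrically, the right chord gives a rule that is correct for all $\xi\ge\xi(r_2)$, where $r_2$ is the left endpoint of its edge.

If $\xi(r_1)<\xi(r_2)$, a gap remains. In this case $\xi_1<\xi(r_1)<\xi(r_2)<\xi_2$. Both $r_1$ and $r_2$ then lie in the convex set $\{A\le\eta\le B\}$, and so does the segment joining them. In the gap, accept the points on or below this segment. These have $\eta\le B$, and the rejected points have $\eta>A$, so this rule is correct.

Let $U$ be the set of accepted pairs $(\theta,x)$, giving priority to the left rule where two rules apply. It is defined by $\theta$, $x$ and two fixed edges, so it is simple. ∎

### 3.4. Testing many regions against one polygon

The following lemma is proved in Appendix A, using lower envelopes.

**Lemma 3.5.** *Given a convex $n$-gon $P$ and $M$ simple planar sets, each with a value, one can find a set of largest value that meets $P$, together with a common point, in $O((M+n)\log^2(M+n))$ time.*

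## 4. Approximating the overlap function of convex polygons

**Definition 4.1.** A *test* is a pair $(z,Z)$, consisting of a point and a closed convex set, labeled as forward or backward. A motion $g$ *passes* a forward test if $g(z)\in Z$, and passes a backward test if $g^{-1}(z)\in Z$.

Let $T$ be a finite set of tests, and let $T(g)$ be the set of those passed by $g$. A *test function* is a function $\psi(g)=\Psi(T(g))$, where $\Psi:2^T\to[0,\infty)$ is non-decreasing under inclusion and can be evaluated in $|T|^{O(1)}$ time.

A sum of test functions is a test function. So is $g\mapsto\psi(g^{-1})$, with forward and backward tests exchanged. We call a test *heavy* if its set $Z$ is one of the input parts. All other tests will have constant complexity, and are called *light*.

Let $X$ and $Y$ be convex polygons, and let $N\ge3$ be an integer. Choose coordinates such that $X\subseteq[0,D(X)]\times[0,w(X)]$. For $s=1,\dots,N$, let $\sigma_s$ be the horizontal section of $X$ at height $(s-\frac12)w(X)/N$. We write $|\cdot|$ for length.

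**Lemma 4.2.** *For every motion $g$,*
$$\Bigl|\operatorname{area}(gX\cap Y)-\frac{w(X)}N\sum_{s=1}^N|g\sigma_s\cap Y|\Bigr|\le\frac{2\,w(X)\min(D(X),D(Y))}N.$$

*Proof.* The length of the horizontal section of the convex set $X\cap g^{-1}Y$ is a unimodal function of the height. It is bounded by $\min(D(X),D(Y))$, so its total variation is at most twice that. The error of a Riemann sum is at most the step size times the total variation. ∎

### 4.1. If the thinner polygon is also shorter

Here we replace $X$ by grid points, as in [HR17].

**Lemma 4.3.** *There is a test function, using at most $N^2$ forward tests of the form $(q,Y)$, that differs from $\operatorname{area}(gX\cap Y)$ by at most $3w(X)D(X)/N$ for every $g$.*

*Proof.* Take the points of the segments $\sigma_s$ whose abscissa is $(r-\frac12)D(X)/N$ for an integer $r$. Set $\Psi(S)=|S|\,w(X)D(X)/N^2$.

The set $\sigma_s\cap g^{-1}Y$ is an interval. Its length differs by at most $D(X)/N$ from $D(X)/N$ times the number of chosen points in it. Summing over $s$ adds at most $w(X)D(X)/N$ to the error of Lemma 4.2. ∎

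### 4.2. If the thinner polygon is longer

Now $X$ may be far too long to be sampled. Instead we simplify $Y$, in a way that works for every direction of $X$.

**Lemma 4.4.** *There is a test function, using $O(N^3)$ tests whose sets are half-planes, that differs from $\operatorname{area}(gX\cap Y)$ by at most $10\,w(X)D(Y)/N$ for every $g$.*

*Proof.* Split $\partial Y$ into $N$ arcs of equal length, and let $Y'$ be the convex hull of their endpoints. The perimeter of $Y$ is at most $4D(Y)$. Each connected component of $Y\setminus Y'$ lies in the convex hull of one arc, so it has diameter at most $4D(Y)/N$. A segment meets $Y\setminus Y'$ in at most two intervals. Therefore, for every segment $\sigma$,
$$0\le|\sigma\cap Y|-|\sigma\cap Y'|\le8D(Y)/N.$$

Cut $Y'$ by a square grid of spacing $D(Y)/N$ into closed convex cells. These have $O(N^2)$ vertices in total. Let $\lambda_s(g)$ be the diameter of the union of the cells that meet $g\sigma_s$, or zero if there are none. This union covers $g\sigma_s\cap Y'$, and each cell has diameter at most $\sqrt2D(Y)/N$. Hence
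$$|g\sigma_s\cap Y'|\le\lambda_s(g)\le|g\sigma_s\cap Y'|+3D(Y)/N.$$
It follows that $\lambda_s(g)$ is within $8D(Y)/N$ of $|g\sigma_s\cap Y|$. By Lemma 4.2, the function $\psi(g)=\frac{w(X)}N\sum_s\lambda_s(g)$ has the required error.

It remains to express $\psi$ through tests. By the separating axis theorem, $g\sigma_s$ meets a cell $C$ if and only if both of the following hold.

- For each edge of $C$, some endpoint of $g\sigma_s$ lies in the closed half-plane of that edge that contains $C$.
- Each of the two closed half-planes bounded by the line through $g\sigma_s$ contains a vertex of $C$.

The first condition is a monotone combination of forward tests, and the second is a monotone combination of backward tests. There are $O(N^3)$ tests in all.

For an arbitrary set $S$ of tests, define $\Psi(S)$ by the formula for $\psi$, using the cells for which $S$ certifies both conditions. The diameter of a union can only grow when cells are added, so $\Psi$ is non-decreasing. ∎

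### 4.3. The result

**Lemma 4.5.** *Given an instance of Problem 2.1, one can compute, in $O(k^2n)+(k/\varepsilon)^{O(1)}$ time, a test function $\psi$ with $(k/\varepsilon)^{O(1)}$ tests, such that*
$$|\psi(g)-\mu(g)|\le\tfrac\varepsilon2\,\mu_{\max}(P,Q)\qquad\text{for every } g.$$
*The set of each light test is a square. If $P$ is convex, then within the same time one either finds a motion with $P\subseteq gQ$, or obtains such a function in which every heavy test is a forward test $(q,P)$.*

*Proof.* Let $N=\lceil640k^2/\varepsilon\rceil$. Consider a pair of parts $P_i,Q_j$. Let $w$ be the smaller of their widths, and $D$ the smaller of their diameters. Let $X$ be the thinner part and $Y$ the other one. If $X=P_i$, we apply the lemmas above to $g^{-1}$.

If $D(X)\le D(Y)$, use Lemma 4.3, and otherwise use Lemma 4.4. In both cases the error is at most $10wD/N$.

When $P$ is convex, we treat it as a single part, and avoid using Lemma 4.3 with $X=P$. That case arises only if $w=w(P)$ and $D=D(P)$. We then proceed as follows.

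- If $D(Q_j)\le2D$, use Lemma 4.4 with $X=P$ and $Y=Q_j$.
- Otherwise, if $w(Q_j)\le4w$, use Lemma 4.4 with $X=Q_j$ and $Y=P$.
- Otherwise, Lemma 3.1 places $P$ inside $Q_j$, and we are done.

By Lemma 3.1, the error for each pair is at most
$$\frac{40wD}N\le\frac{320}N\,\mu_{\max}(P_i,Q_j)\le\frac{320}N\,\mu_{\max}(P,Q).$$
The function $\mu$ is the sum of the at most $k^2$ pairwise overlaps. Adding up their test functions gives the stated bound.

Finally, we replace the half-planes by squares. Every test point lies in one of the two polygons, and the boundary line of its half-plane passes through a point $z$ of the other. Let $L=D(P)+D(Q)$. Replace the half-plane by the square of side $2L$ inside it that has an edge centered at $z$.

If $P$ and $gQ$ meet, this changes the outcome of no test. If they do not meet, then $\mu(g)=0$, and $\psi(g)$ can only decrease while remaining non-negative. So the error bound still holds. ∎

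## 5. Approximating the maximum overlap of polygons

Let $\psi$ be a test function with $K$ tests. The sets of its light tests are squares, and those of its heavy tests are convex polygons with at most $n$ vertices. We maximize $\psi$ exactly.

For a fixed angle $\theta$, the translations that pass the $i$th test $(z,Z)$ form a convex polygon $C_i(\theta)$. It is $Z-R_\theta z$ for a forward test, and $z-R_\theta Z$ for a backward test. Let $t_{ij}(\theta)$ be the lexicographically smallest point of $C_i(\theta)\cap C_j(\theta)$, when there is one. We allow $i=j$.

**Lemma 5.1.** *For a fixed $\theta$, the maximum of $\psi(\theta,\cdot)$ is attained at one of the points $t_{ij}(\theta)$. It can be found in $K^{O(1)}\log^2n$ time.*

*Proof.* Let $S$ be the set of tests passed by an optimal translation. If $S$ is empty, then every translation is optimal, since $\Psi$ is non-decreasing.

Otherwise, let $t$ be the lexicographically smallest point of $\bigcap_{i\in S}C_i(\theta)$. It is also optimal. The points lexicographically smaller than $t$ form a convex set that misses this intersection. By Helly's theorem, that set already misses $C_i(\theta)\cap C_j(\theta)$ for some $i,j\in S$. Thus $t=t_{ij}(\theta)$.

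Each candidate is computed and evaluated using binary searches. ∎

**The algorithm.** Assume that all the heavy tests are forward tests $(q_1,P),\dots,(q_m,P)$, for a single convex polygon $P$.

(A) For each pair $i<j$ with $q_i\ne q_j$, we have $g(q_j)=g(q_i)+R_\theta(q_j-q_i)$. Apply Lemma 3.3 with $\rho=\|q_j-q_i\|$, shifting the angles by the direction of $q_j-q_i$. Sort all the resulting cuts, together with the angle $\pi$.

(B) At each cut, compute an optimal translation by Lemma 5.1. Record the resulting motion as a candidate.

(C) Consider an open arc $J$ between consecutive cuts. Each light test defines a simple set of motions. Each pair $i<j$ from (A) defines the simple set of motions for which $x=g(q_i)$ is accepted by the set $U$ of Lemma 3.4. Apply Lemma 2.2 to these $O(K^2)$ sets, restricted to angles in $J$. Record one motion from each cell as a candidate.

(D) On a cell $\Delta$, the outcome of every light test is constant. Moreover, for every pair of heavy tests, Lemma 3.4 specifies one that implies the other throughout $\Delta$. (If $q_i=q_j$, choose either.) Draw an arrow from the implying test to the implied one. This gives a tournament on the heavy tests.

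Let $S(\Delta,i)$ consist of the light tests passed on $\Delta$, and the heavy tests reachable from $i$, including $i$ itself. For each heavy test $i$, create the simple planar set
$$Z(\Delta,i)=\{g(q_i)\mid g\in\Delta\},$$
and give it the value $\Psi(S(\Delta,i))$.

(E) Apply Lemma 3.5 to $P$ and all the sets created in (D). If it returns a set $Z(\Delta,i)$ and a point $x$, record as a candidate a motion $g\in\Delta$ with $g(q_i)=x$.

Return the candidate with the largest value of $\psi$.

**Analysis: correctness.** Let $g^*$ maximize $\psi$. If its angle is a cut, then step (B) finds an optimal motion. Otherwise, $g^*$ lies in some cell $\Delta$. Let $H$ be the set of heavy tests that it passes.

If $H$ is empty, the candidate recorded for $\Delta$ in (C) passes every test that $g^*$ passes, so it is optimal.

If $H$ is not empty, then the tournament restricted to $H$ has a Hamiltonian path, as every tournament does. Let $i$ be the first test on this path. Then $S(\Delta,i)\supseteq T(g^*)$. Also, $Z(\Delta,i)$ meets $P$ at the point $g^*(q_i)$. So step (E) returns some set $Z(\Delta',i')$ whose value is at least $\psi(g^*)$.

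The motion $g$ recorded in (E) lies in $\Delta'$ and passes test $i'$. Following the arrows, it passes every test of $S(\Delta',i')$. Therefore
$$\psi(g)\ge\Psi(S(\Delta',i'))\ge\psi(g^*).$$

**Analysis: running time.** Step (A) produces $O(K^2n\log n)$ cuts in $K^{O(1)}n\log^3n$ time. Steps (B)–(D), including the evaluation of the candidates, take $K^{O(1)}\log^2n$ time per cut or arc. They create $K^{O(1)}n\log n$ sets, so step (E) takes $K^{O(1)}n\log^3n$ time. We have proved the following.

**Lemma 5.2.** *If all the heavy tests are forward tests with the same convex $n$-gon, then $\psi$ can be maximized in $K^{O(1)}n\log^3n$ time.*

The boundaries of two different polygons may cross many times, so Lemma 3.4 does not extend to arbitrary heavy tests. Appendix B handles these by a slower sweep.

**Lemma 5.3.** *With arbitrary heavy tests, $\psi$ can be maximized in $K^{O(1)}n^2\log^2n$ time.*

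**The result.**

**Theorem 5.4.** *Let $P$ and $Q$ be polygons with $n$ vertices in total, each given as a union of at most $k$ convex polygons with disjoint interiors, and let $\varepsilon\in(0,1)$. One can compute a rigid motion $g$ with*
$$\operatorname{area}(P\cap gQ)\ge(1-\varepsilon)\,\mu_{\max}(P,Q).$$
*The running time is $(k/\varepsilon)^{O(1)}n\log^3n$ if one of the polygons is convex, and $(k/\varepsilon)^{O(1)}n^2\log^2n$ in general.*

*Proof.* If one polygon is convex, we may assume that it is $P$, by inverting the motion if necessary. Apply Lemma 4.5. If it finds a motion with $P\subseteq gQ$, that motion is optimal.

Otherwise, compute a maximizer $g$ of $\psi$ by Lemma 5.2 or Lemma 5.3. If $g_0$ maximizes $\mu$, then
$$\mu(g)\ge\psi(g)-\tfrac\varepsilon2\mu_{\max}\ge\psi(g_0)-\tfrac\varepsilon2\mu_{\max}\ge(1-\varepsilon)\mu_{\max}.\qquad∎$$

**Theorem 5.5.** *Let $P$ be a convex $n$-gon.*

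1. *Given $k$ points with non-negative weights, a rigid motion that places the largest total weight inside $P$ can be computed in $k^{O(1)}n\log^3n$ time. In particular, one can decide within this time whether a given convex $k$-gon fits inside $P$.*
2. *The largest similar copy of a given convex $k$-gon inside $P$ can be computed in $k^{O(1)}n\log^{O(1)}n$ time.*

*Proof.* For (1), apply Lemma 5.2 with one test per point, letting $\Psi(S)$ be the total weight of $S$. A polygon lies inside $P$ exactly when all its vertices do. Part (2) follows by parametric search, as detailed in Appendix C. ∎

The exponents of $k$ and $1/\varepsilon$ are large, and we have not tried to reduce them. In particular, as with [CH24], Theorem 5.5 improves on the bounds of [Cha83, AAS98] only when $k$ is at most a small fixed power of $n$.

## Appendix A. Proof of Lemma 3.5

We first decide whether any of the sets meets $P$. A segment joining a leftmost and a rightmost vertex splits $P$ into an upper and a lower part, which are treated symmetrically. Write the upper part as $\{(x,y)\mid s(x)\le y\le h(x)\}$, where $s$ is linear and $h$ is piecewise linear.

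For each set $Z$, define the partial function
$$f_Z(x)=\inf\{y\ge s(x)\mid(x,y)\in Z\},$$
and record for each $x$ whether the infimum is attained. The set $Z$ meets the upper part if and only if, for some $x$, either $f_Z(x)<h(x)$, or $f_Z(x)=h(x)$ and the infimum is attained.

The graph of $f_Z$ consists of $O(1)$ points and open arcs, on each of which the recorded bit is constant. Compute the lower envelope of all these pieces, breaking ties first in favor of attained values and then by index. Any two pieces change their order $O(1)$ times, so the Davenport–Schinzel bound behind Lemma 2.3 still applies.

Merge the breakpoints of the envelope with those of $h$, and check each resulting point and open interval in constant time. This takes $O(M\log^2M+n)$ time, and yields a common point if there is one.

To find a set of largest value, sort the sets by value and test the upper half of the list. Continue with that half if the test succeeds, and with the lower half otherwise. The total time is $O(M\log^2M+n\log M)$. ∎

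## Appendix B. Proof of Lemma 5.3

Consider the following quantities, as functions of $\theta$, over all the polygons $C_i(\theta)$:

- (a) the orientation determinant of each vertex with respect to each edge;
- (b) the determinant of each pair of edge vectors;
- (c) the two coordinates of each edge vector.

These are $O(K^2n^2)$ rational functions of $\tan(\theta/2)$, of constant degree. Cut the circle at $\pi$, and at the roots of those functions that do not vanish identically. Apply Lemma 5.1 at every cut. On an open arc $J$ between consecutive cuts, all the signs are constant.

Fix $J$ and a pair $i,j$. Suppose that $t_{ij}(\theta_0)$ exists for some $\theta_0\in J$. This point is either a vertex of one of the two polygons, or a proper crossing of two edges. Let $z(\theta)$ be the same vertex or crossing at the angle $\theta\in J$.

By the signs in (a), the point $z(\theta)$ lies in $C_i(\theta)\cap C_j(\theta)$, and lies on the same edges, throughout $J$. These edges determine its cone of feasible directions. By (b) and (c), the cyclic order of the edge directions and the coordinate axes is constant on $J$, including coincidences. Hence the cone never contains a lexicographically negative vector, and $z(\theta)=t_{ij}(\theta)$ throughout $J$. One query at an arbitrary angle of $J$ therefore finds $z$, or shows that $t_{ij}$ exists nowhere on $J$.

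Let $e$ be an edge that contains $z(\theta)$, and consider any test $l$. By (a), the set of edges of $C_l(\theta)$ that meet $e$ is the same throughout $J$. It has at most four elements, and is found in $O(\log n)$ time.

If this set is empty, then $e$ is inside $C_l(\theta)$ throughout $J$, or outside it throughout $J$. Otherwise, a point of $e$ lies in $C_l(\theta)$ exactly when it lies in the half-planes of these edges. Indeed, walking along $e$ from a point of $C_l(\theta)$ to a point outside it, one leaves the half-plane of an edge that meets $e$.

So the angles at which $(\theta,z(\theta))$ passes test $l$ form a simple subset of $J$. Over all $l$, these subsets split $J$ into $O(K)$ points and intervals, and we evaluate $\Psi$ on each. By Lemma 5.1, the best value found over all cuts, arcs and pairs is the maximum of $\psi$. The time spent per cut or arc is $K^{O(1)}\log^2n$. ∎

## Appendix C. Proof of Theorem 5.5 (2)

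We apply Megiddo's parametric search [Meg83], which was used for containment problems in [ST94]. Let $Q$ be the given $k$-gon. By convexity and compactness, the scales $\lambda>0$ for which $\lambda Q$ fits inside $P$ form an interval $(0,\lambda^*]$. Part (1) decides, for any given $\lambda$, whether $\lambda\le\lambda^*$.

Run the algorithm of part (1) on $\lambda Q$, with $\lambda$ left unspecified. Each geometric quantity that it computes is an algebraic function, of constant complexity, of $\lambda$ and $O(1)$ input numbers. The outcome of each comparison thus changes at only $O(1)$ *critical* values of $\lambda$, and these can be computed in constant time.

The comparisons can be arranged in $k^{O(1)}\log^{O(1)}n$ rounds of mutually independent comparisons:

- Finding the cuts, finding the anchors, and steps (B)–(D) consist of independent tasks, each of which takes $k^{O(1)}\log^2n$ time.
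- Sorting and computing envelopes use logarithmically many levels of merging, and there are logarithmically many envelope computations. Each merge consists of independent binary searches, followed by constant work per piece.

We maintain an interval $(\lambda_0,\lambda_1)$ with $\lambda_0\le\lambda^*<\lambda_1$, starting from $(0,\infty)$. In each round, we perform a binary search over the critical values of that round, using part (1), until the interval contains none of them. This fixes the outcomes of all the comparisons of the round. It requires $O(\log(kn))$ calls to part (1).

At the end, the algorithm gives the same answer for all $\lambda\in(\lambda_0,\lambda_1)$. The scales just below $\lambda_1$ (or the very large scales, if $\lambda_1=\infty$) are infeasible, so this answer is negative. Hence $\lambda^*=\lambda_0$. One more call to part (1) produces the placement. The total time is $k^{O(1)}n\log^{O(1)}n$. ∎
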